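\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[]{The ball minimizes the Neumann heat trace for large times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric, free membrane, heat trace, spectral zeta, convex, Wiener sausage.}
\subjclass[2020]{Primary 35P15. Secondary 35K08, 52A40}

\begin{abstract}
The Neumann heat trace is conjectured to be smallest for the ball, among domains of given volume $V$. We prove this for all bounded Lipschitz domains in $\Rd$ and all times $t \geq C V^{2/d} \log d$, with $C$ an absolute constant. The ball is the unique minimizer, and it also minimizes every partial sum of the heat trace and, for large exponents, of the spectral zeta function.

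For convex domains we treat all times. The two leading terms of the heat trace asymptotics form a lower bound for every $t>0$, and the conjecture holds up to a relative error of order $t^{3/2}$, uniformly in the domain. The full conjecture remains open.
\end{abstract}

\maketitle

\section{\bf Introduction}

Which shape gives a free membrane the smallest heat trace? For fixed membranes the extremal problem was solved by Luttinger \cite{L73}, who showed by rearrangement that the ball has the largest Dirichlet heat trace among domains of its volume. Rearrangement does not apply to a free boundary.

Let $\Omega \subset \Rd$, $d \geq 2$, be a bounded Lipschitz domain. Denote its volume by $V$, its surface area by $S$, and the Neumann eigenvalues of its Laplacian by
\[
0 = \mu_1 < \mu_2 \leq \mu_3 \leq \dots .
\]
The heat trace is
\[
Z(\Omega,t) = \sum_{j=1}^\infty e^{-\mu_j t}, \qquad t>0 .
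\]
Laugesen and Siudeja \cite[Section 1]{LS14} conjectured that the disk minimizes $Z(\Omega,t)$ among plane domains of given area, for every $t$. They proved a weaker statement: for starlike domains, the ball minimizes $\sum_{j=2}^n \exp(-\mu_j V^{2/d} t/G)$, where $G \geq 1$ is a geometric factor that grows as the boundary becomes rough or elongated. The conjecture asks for $G=1$ when $n=\infty$.

We begin with our results in the plane, writing $A$ for area and $L$ for perimeter. The statements in all dimensions are in Section~\ref{sec:main}.

\begin{theorem}[Plane domains] \label{th:plane}
There are absolute constants $t_0$ and $s_0$ such that for $t \geq t_0$, $s \geq s_0$ and $2 \leq n \leq \infty$, the functionals
\[
\sum_{j=2}^n \exp(-\mu_j A t) \qquad \text{and} \qquad \sum_{j=2}^n (\mu_j A)^{-s}
\]
are minimal, among all bounded Lipschitz plane domains, precisely for disks.
\end{theorem}

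In this range, then, one needs neither the factor $G$ nor any assumption on the shape or topology of the domain.

The content of the theorem lies in the uniformity of $t_0$. For one fixed domain other than a disk, the inequality at large times follows from the Szeg\H{o}--Weinberger theorem \cite{S54,W56} that the disk maximizes $\mu_2 A$. That argument gives a starting time which depends on the domain and is not controlled as the domain approaches a disk.

Some restriction on $t$ is necessary for partial sums. The $2 \times 1$ rectangle has $(\mu_2+\mu_3)A = 5\pi^2/2 > 24$, while the disk gives less than $22$ (see \cite{AB93}). Hence the assertion with $n=3$ is false for small $t$.

\subsection*{Convex domains}
For convex domains we have an inequality at every time.

\begin{theorem}[Convex plane domains] \label{th:planeconvex}
Every bounded convex plane domain satisfies
\[
Z(\Omega,t) \geq \frac{A}{4\pi t} + \frac{L}{8\sqrt{\pi t}} , \qquad t>0 .
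\]
\end{theorem}

The right side consists of the first two terms in the expansion of $Z(\Omega,t)$ as $t \to 0$, so neither coefficient can be increased.

\subsection*{Prior work, and the new methods}
At the bottom of the spectrum, He, Li and Tang \cite{HLT26} recently proved the conjecture of Ashbaugh and Benguria \cite{AB93} that the ball minimizes $1/\mu_2+\dots+1/\mu_{d+1}$ at fixed volume. Li and Wang \cite{LW26} established stability for that inequality. Longer reciprocal sums were studied by conformal mapping in \cite{LM98,D05}. For metrics on the $2$-sphere, Morpurgo \cite{M96} showed that the round metric minimizes the heat trace locally.

To reach the whole spectrum we apply Weinberger's extension to every eigenfunction of the ball. The resulting trial functions are not orthogonal on $\Omega$, and a single Rayleigh quotient can increase at first order in the distance from the ball. We show that the total loss on each eigenspace is of second order, and is controlled by the same quantity that measures the gain on the first eigenspace. The comparison holds for all domains, whether or not they are near the ball. For Dirichlet eigenvalues, the improved stability of sums over eigenspaces was found by Bucur, Lamboley, Nahon and Prunier \cite{BLNP}, by different methods.

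For convex domains, the volume term alone is a lower bound by Kr\"{o}ger's inequality \cite{K92}. Frank and Larson \cite{FL26} bounded the size of the error in the two-term expansion, uniformly over convex sets. We determine its sign. The starting point is the multiple reflection expansion of Balian and Bloch \cite{BB70}, together with the classical fact that one boundary integral equation solves both the interior Neumann and the exterior Dirichlet problem. When those two heat traces are added, every remaining term turns out to be nonnegative on a convex domain. This brings the Neumann problem within reach of rearrangement.

\subsection*{What remains open}
We do not prove the whole conjecture. For general domains our results say nothing about times below $t_0$, which we have not computed. For a convex domain they leave a bounded interval of times, described in Corollary~\ref{co:convex}.

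\section{\bf The trial functions, and two measures of asymmetry}
\label{sec:setup}

Write $\B$ for the unit ball, and use polar coordinates $x=r\xi$. Let $\nu_j=\mu_j(\B)$ and $\nu=\nu_2$. It is convenient to integrate against $d\omega = dx/V(\B)$.

\subsection*{Eigenfunctions of the ball}
Choose eigenfunctions $u_j=f(r)Y(\xi)$ that are orthonormal in $L^2(\B,\omega)$. Here $Y$ is a spherical harmonic of degree $l$ with mean square $1$, and
\begin{equation} \label{eq:radial}
f(r) = c\, r^l \J_a(kr), \qquad k^2=\nu_j, \qquad a=l+\tfrac{d}{2}-1, \qquad f'(1)=0 .
\end{equation}
The normalized Bessel function $\J_a$ is described in Appendix~\ref{app:bessel}. A \emph{cluster} is the set of indices obtained by fixing $f$ and letting $Y$ run through an orthonormal basis of the harmonics of degree $l$. We number the eigenfunctions so that each cluster is consecutive. The \emph{first cluster} is $\{2,\dots,d+1\}$, and it has $l=1$. We will use that
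\begin{equation} \label{eq:gap}
\nu_j \geq l(l+d-2), \qquad \nu \geq d-1, \qquad \nu_{d+2} \geq \tfrac{6}{5}\nu ,
\end{equation}
as is checked in Appendix~\ref{app:bessel}.

Following Weinberger, extend each eigenfunction to be constant on rays outside the ball:
\[
U_j(r\xi) = f(\min\{r,1\}) \, Y(\xi) .
\]
On the first cluster these functions span the same space as
\[
G_i(x) = g(r)\xi_i , \qquad i=1,\dots,d,
\]
where $g(r)=r\J_{d/2}(\sqrt{\nu}r)/\J_{d/2}(\sqrt{\nu})$ for $r \leq 1$ and $g(r)=1$ for $r \geq 1$. The function $g$ increases from $0$ to $1$.

\subsection*{Asymmetry}
Suppose $V(\Omega)=V(\B)$. By Weinberger's center of mass argument \cite{W56}, we may translate $\Omega$ so that $\int_\Omega G_i \, d\omega=0$ for all $i$. After a rotation, the $G_i$ are also pairwise orthogonal in $L^2(\Omega)$. With the domain in this position, put
\[
\chi = 1_\Omega - 1_\B , \qquad w(r)=\min\{|r-1|,1\} ,
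\]
and define
\[
\alpha = \int_\Rd |\chi| \, d\omega , \qquad D = \int_\Rd |\chi| \, w \, d\omega .
\]
Then $\int \chi \, d\omega=0$ and $D \leq \alpha \leq 2$. Also $D=0$ only if $\Omega=\B$.

\begin{lemma} \label{le:alpha}
$\alpha^2 \leq 16 \, d D$.
\end{lemma}
\begin{proof}
The set $\B \setminus \Omega$ has measure $\alpha/2$, while the shell $1-\alpha/(4d)<r<1$ has measure at most $\alpha/4$. Thus $|\chi| w \geq \alpha/(4d)$ on a set of measure at least $\alpha/4$.
\end{proof}

\section{\bf Main results}
\label{sec:main}

Throughout the paper, constants with subscript $d$ depend only on the dimension.

\begin{theorem}[Arbitrary domains] \label{th:main}
There exist an absolute constant $C_0$ and numbers $s_d$ with the following property. If $d \geq 2$ and
\[
t \geq C_0 \log d , \qquad s \geq s_d , \qquad 2 \leq n \leq \infty ,
\]
then each of the scale invariant functionals
\[
\sum_{j=2}^n \exp(-\mu_j V^{2/d} t) \qquad \text{and} \qquad \sum_{j=2}^n (\mu_j V^{2/d})^{-s}
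\]
is minimal for the ball, among all bounded Lipschitz domains in $\Rd$. Balls are the only minimizers.
\end{theorem}

The proof is in Section~\ref{sec:mainproof}. Since $\nu V(\B)^{2/d}$ is bounded independently of $d$, and $\nu$ has multiplicity $d$, the ball itself needs a time of order $\log d$ before its heat trace drops to $2$. The theorem applies from a fixed multiple of that time onward.

Next let $\beta$ be the Brownian bridge with generator $\Delta$ that runs from $0$ to $0$ in time $t$. Define the normalized volume of the Wiener sausage by
\[
W(\Omega,t) = (4\pi t)^{-d/2} \, \E \, V\big( \overline{\Omega}+\beta[0,t] \big) .
\]

\begin{theorem}[Convex domains] \label{th:convex}
If $\Omega \subset \Rd$ is a bounded convex domain then for all $t>0$,
\[
Z(\Omega,t) \geq W(\Omega,t) \geq \frac{V}{(4\pi t)^{d/2}} + \frac{1}{4} \, \frac{S}{(4\pi t)^{(d-1)/2}} .
\]
\end{theorem}

\begin{corollary}[Comparison with the ball] \label{co:convex}
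Let $\Omega$ be a bounded convex domain with $V(\Omega)=V(\B)$, and let $\delta=S(\Omega)/S(\B)-1$ be its isoperimetric deficit.

(a) $Z(\Omega,t) \geq (1-C_d \, t^{3/2}) \, Z(\B,t)$ for all $t>0$.

(b) $Z(\Omega,t) \geq Z(\B,t)$ unless $c_d \, \delta^2 < t < C_0 V(\B)^{2/d} \log d$, where $c_d>0$. In particular, the conjectured inequality holds for all $t>0$ once $\delta$ exceeds a constant depending only on $d$.
\end{corollary}

These two results are proved in Section~\ref{sec:convexproof}. Theorems~\ref{th:plane} and \ref{th:planeconvex} are the cases $d=2$ of Theorems~\ref{th:main} and \ref{th:convex}.

\section{\bf The gain on the first cluster}

In this section and the next two, $\Omega$ has the volume of $\B$ and is positioned as in Section~\ref{sec:setup}. Write $q(v)=\int_\Omega |\nabla v|^2 \big/ \int_\Omega v^2$ for the Rayleigh quotient.

The next lemma is a quantitative form of the theorem of He, Li and Tang \cite{HLT26}. Its proof follows their method; see also \cite{LW26}. We need this particular remainder, with an explicit constant.

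\begin{lemma} \label{le:first}
\[
\sum_{i=1}^d \frac{1}{q(G_i)} \geq \frac{d}{\nu} + \frac{D}{8(\nu+1)^2} .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:product} and \eqref{eq:gap}, for $0<r<1$ we have
\[
-\Big( \log \frac{g}{r} \Big)' = \sum_i \frac{2\nu r}{j_{d/2,i}^2-\nu r^2} \geq \frac{\nu r}{d+2} \geq \frac{r}{4} .
\]
Integrating from $r$ to $1$ gives $g^2/r^2-1 \geq (1-r^2)/4 \geq w/4$ inside the ball. Outside the ball, $1-g^2/r^2=1-r^{-2} \geq w/4$. Therefore
\begin{equation} \label{eq:sign}
\chi \, (1-g^2/r^2) \geq \tfrac14 |\chi| w .
\end{equation}

Let $b=\int_\B G_i^2 \, d\omega \leq 1/d$ and $z_i=\int \chi \xi_i^2 \, d\omega$, so that $\sum_i z_i=0$. Since $\chi(g^2-1) \geq 0$,
\[
M_i := \int_\Omega G_i^2 \, d\omega \geq b+z_i .
\]
We have $|\nabla G_i|^2=(g')^2\xi_i^2+(g^2/r^2)(1-\xi_i^2)$ and $\chi (g')^2 \leq 0$. Hence by \eqref{eq:sign},
\[
\int_\Omega |\nabla G_i|^2 \, d\omega = \nu b - z_i - \Delta_i \qquad \text{with} \qquad \Delta_i \geq \frac14 \int |\chi| w \, (1-\xi_i^2) \, d\omega .
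\]
In particular $\Delta_i \geq 0$ and $\sum_i \Delta_i \geq D/4$, and the number $y_i=\nu b-z_i$ exceeds $\Delta_i$. Thus
\[
\frac{1}{q(G_i)} = \frac{M_i}{y_i-\Delta_i} \geq \frac{b+z_i}{y_i} + \frac{M_i\Delta_i}{y_i^2}
= \frac{1}{\nu} + \frac{(\nu+1)z_i}{\nu^2 b} + \frac{(\nu+1)z_i^2}{\nu^2 b y_i} + \frac{M_i\Delta_i}{y_i^2} .
\]
The terms linear in $z_i$ sum to zero, and the last two terms are nonnegative.

If $z_i<-b/2$ for some $i$, then $y_i \leq (2\nu+1)|z_i|$, and the third term for that index is at least $1/(4\nu^2) \geq D/(8\nu^2)$. Otherwise $M_i \geq b/2$ and $y_i \leq (\nu+1)b$ for every $i$, and the fourth terms sum to at least $D/(8(\nu+1)^2 b)$.
\end{proof}

\section{\bf The loss on the higher clusters}

For a given cluster, the function
\[
\Pi = \sum_{j \in \text{cluster}} \big( \nu_j U_j^2 - |\nabla U_j|^2 \big)
\]
is radial, by the addition theorem for spherical harmonics. For $j$ in the cluster, let $L_j$ be the smallest number $L \geq 1$ such that
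\[
|U_i| \leq L, \qquad |\nabla U_i| \leq L , \qquad |\Pi(r)-\Pi(1)| \leq L^2 w(r)
\]
on all of $\Rd$, for every $i$ in the cluster. Let $\sigma_j$ be the sum of $L_i^2$ over all indices $i$ up to the end of that cluster. Then $\sigma_j$ is increasing, is constant on clusters, and satisfies $\sigma_j \geq j$.

\begin{lemma}[Size of the eigenfunctions] \label{le:size}
There is an absolute constant $C$ such that for $j \geq 2$,
\[
\sigma_j \leq d^{\, C\nu_j/d} \qquad \text{and} \qquad \sigma_j \leq C_d \, \nu_j^{C_d} .
\]
\end{lemma}
\begin{proof}
Use the notation \eqref{eq:radial}. Let $\ell=l(l+d-2) \leq k^2$, and let $h \leq d^l$ be the number of indices in the cluster. The addition theorem gives $\sum Y^2=h$ and $\sum |\nabla_\xi Y|^2=\ell h$, so that
\[
\Pi(r) =
\begin{cases}
h \big( k^2f^2-(f')^2-\ell (f/r)^2 \big) , & r \leq 1 , \\
h f(1)^2 (k^2-\ell/r^2) , & r \geq 1 .
\end{cases}
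\]
Elliptic regularity bounds $\lVert u_j \rVert_{C^2(\overline{\B})}$ by $C_d\nu_j^{C_d}$. Together with Weyl's law, this proves the second estimate.

For the first estimate, put $\kappa=k^2/d$ and $\rho=1+l+k$. By \eqref{eq:gap} we have $\kappa \geq 1/2$ and $l \leq 2\kappa$. Since $\J_a$ and its first two derivatives are bounded by $1$, we have $c \geq 1$, and on $[0,1]$,
\[
|f| \leq c, \qquad |f'| \leq c\rho, \qquad |f''| \leq c\rho^2 .
\]
When $l \geq 1$ we also have $|f/r| \leq c$ and $|(f/r)'| \leq c\rho$. It follows that $L_j^2 \leq 6hc^2\rho^3$.

Now we bound $c$. Let $m=d+2l=2a+2$. Then $j_{a,1}>\max\{a,\sqrt{2m}\} \geq m/3$. Using $1-y \geq e^{-2y}$ for $0 \leq y \leq 1/2$ in the product \eqref{eq:product}, we find $\J_a(x) \geq e^{-x^2/m}$ for $0 \leq x \leq m/5$. With $r_0=\min\{1,m/(5k)\}$, the normalization of $u_j$ gives
\[
1 = c^2 d \int_0^1 \J_a(kr)^2 \, r^{m-1} \, dr \geq c^2 \, \frac{d}{m} \, r_0^m e^{-2k^2/m} .
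\]
Since $\log y \leq y^2/2$, we have $r_0^{-m} \leq e^{13k^2/m}$. Hence $c^2 \leq (m/d)e^{15\kappa}$.

Each of $h$, $c$, $\rho$ is therefore at most $d^{\,C\kappa}$, and so is $L_j$. The same bound holds on all earlier clusters. Those clusters have degree at most $2\kappa$, and by Appendix~\ref{app:bessel} there are at most $1+k^2$ of each degree. Summing over them completes the proof.
\end{proof}

Let $v_j$ be the result of subtracting from $U_j$ its orthogonal projection in $L^2(\Omega)$ onto the span of $U_1,\dots,U_{j-1}$.

\begin{proposition} \label{pr:higher}
On each cluster beyond the first for which $\alpha\sigma_j \leq 1/2$, the functions $v_j$ are nonzero and
\[
\sum_{j \in \text{cluster}} \big( q(v_j)-\nu_j \big) \leq 450 \, d D \sum_{j \in \text{cluster}} \nu_j \sigma_j^2 .
\]
\end{proposition}
\begin{proof}
Fix $j$ in the cluster and write $\e=\alpha\sigma_j$. Define $j \times j$ matrices by
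\[
P_{ik} = \int \chi \, U_iU_k \, d\omega , \qquad Q_{ik} = \int \chi \, \nabla U_i \cdot \nabla U_k \, d\omega , \qquad \Lambda=\operatorname{diag}(\nu_1,\dots,\nu_j) .
\]
On $\Omega$, the Gram matrix of $U_1,\dots,U_j$ is $I+P$, and that of their gradients is $\Lambda+Q$. By Cauchy--Schwarz, $P$ and $Q$ have operator norm at most $\e \leq 1/2$.

Write $v_j=U_j-\sum_{i<j}\gamma_iU_i$. The vector $\gamma$ solves the linear system whose matrix is the upper left block of $I+P$ and whose right side is $(P_{ij})_{i<j}$. Thus $|\gamma| \leq 2\e \leq 1$. Moreover
\[
1-\e \leq \int_\Omega v_j^2 \, d\omega \leq \int_\Omega U_j^2 \, d\omega \leq 1+\e .
\]
Put $e=(-\gamma,1)$. Since $\Lambda \leq \nu_j I$ and $\lVert Q-\nu_jP \rVert \leq 2\nu_j\e$,
\begin{align*}
\int_\Omega \big( |\nabla v_j|^2-\nu_jv_j^2 \big) \, d\omega
& \leq e \cdot (Q-\nu_jP)e \\
& \leq Q_{jj}-\nu_jP_{jj} + 2\nu_j\e \, (2|\gamma|+|\gamma|^2) \\
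& \leq Q_{jj}-\nu_jP_{jj} + 12\nu_j\e^2 .
\end{align*}
Divide by $\int_\Omega v_j^2 \, d\omega$, whose reciprocal lies within $2\e$ of $1$. We obtain
\begin{equation} \label{eq:single}
q(v_j)-\nu_j \leq Q_{jj}-\nu_jP_{jj} + 28\nu_j\e^2 .
\end{equation}

A single term $Q_{jj}-\nu_jP_{jj}$ can be as large as a multiple of $\alpha$. But $\Pi$ is radial and $\chi$ has integral zero, and so
\[
\sum_{j \in \text{cluster}} (Q_{jj}-\nu_jP_{jj}) = -\int \chi \, \big( \Pi(r)-\Pi(1) \big) \, d\omega \leq L_j^2 D .
\]
Now sum \eqref{eq:single}, and use $\e^2 \leq 16\, dD\sigma_j^2$ from Lemma~\ref{le:alpha}.
\end{proof}

\section{\bf Arbitrary domains --- proof of Theorem~\ref{th:main}}
\label{sec:mainproof}

We prove a comparison for a class of functions $\phi$, and then check that exponentials and powers belong to the class.

\begin{proposition} \label{pr:general}
Let $\phi$ be a positive, strictly decreasing, convex $C^1$ function on $(0,\infty)$. Assume

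(i) $\phi(1/y)$ is convex for $0<y \leq 2/\nu$;

(ii) $\sum_{j \geq 2} \phi(\nu_j) \leq \frac12 \phi(\nu/2)$;

(iii) $\displaystyle \mathcal{E} := \sum_{j \geq d+2} \sigma_j^2 \big( \phi(\nu_j)+\nu_j|\phi'(\nu_j)| \big) \leq \frac{|\phi'(\nu)|}{30000 \, d}$.

\noindent Then for $2 \leq n \leq \infty$,
\[
\sum_{j=2}^n \phi\big(\mu_j(\Omega)\big) \geq \sum_{j=2}^n \phi(\nu_j) ,
\]
with strict inequality unless $\Omega=\B$.
\end{proposition}
\begin{proof}
If $\mu_2<\nu/2$, then the first term on the left already exceeds the right side, by (ii). So suppose $\mu_2 \geq \nu/2$.

First let $n$ be the last index of a cluster. Let $n'$ be the largest index with $d+2 \leq n' \leq n$ and $\alpha\sigma_{n'} \leq 1/2$. If there is none, let $n'=d+1$. In either case $n'$ ends a cluster. The functions
\[
1, \ G_1,\dots,G_d, \ v_{d+2},\dots,v_{n'}
\]
are pairwise orthogonal in $L^2(\Omega)$. Hence by Appendix~\ref{app:major},
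\begin{equation} \label{eq:trial}
\sum_{j=2}^n \phi(\mu_j) \geq \sum_{j=2}^{n'} \phi(\mu_j) \geq \sum_{i=1}^d \phi\big(q(G_i)\big) + \sum_{j=d+2}^{n'} \phi\big(q(v_j)\big) .
\end{equation}

Each $G_i$ has mean zero, and so $q(G_i) \geq \mu_2 \geq \nu/2$. By (i) we may bound $\phi(1/y)$ below by its tangent line at $y=1/\nu$, which has slope $\nu^2|\phi'(\nu)|$. Lemma~\ref{le:first} and the inequality $\nu \geq 1$ then give
\begin{equation} \label{eq:gain}
\sum_{i=1}^d \phi\big(q(G_i)\big) \geq d\,\phi(\nu) + \frac{|\phi'(\nu)|}{32} \, D .
\end{equation}
On the higher clusters, bound $\phi$ below by its tangent line at $\nu_j$ and apply Proposition~\ref{pr:higher}:
\begin{equation} \label{eq:loss}
\sum_{j=d+2}^{n'} \phi\big(q(v_j)\big) \geq \sum_{j=d+2}^{n'} \Big( \phi(\nu_j) - 450\, dD \, \sigma_j^2 \nu_j |\phi'(\nu_j)| \Big) .
\end{equation}
The indices $n'<j \leq n$ have been given no trial function. For them $\alpha\sigma_j>1/2$, so that $1<64\, dD\sigma_j^2$ by Lemma~\ref{le:alpha}. Therefore
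\begin{equation} \label{eq:tail}
0 \geq \sum_{j=n'+1}^n \Big( \phi(\nu_j) - 64\, dD \, \sigma_j^2\phi(\nu_j) \Big) .
\end{equation}
Combining \eqref{eq:trial}--\eqref{eq:tail} with (iii) yields
\begin{equation} \label{eq:final}
\sum_{j=2}^n \phi(\mu_j) - \sum_{j=2}^n \phi(\nu_j) \geq \Big( \frac{|\phi'(\nu)|}{32} - 450\, d \, \mathcal{E} \Big) D \geq \frac{|\phi'(\nu)|}{64} \, D .
\end{equation}

The right side does not depend on $n$, and so \eqref{eq:final} holds for $n=\infty$ too. Finally, the first sum in \eqref{eq:final} is a concave function of $n$, the second is affine across each cluster, and both vanish at $n=1$. Hence for every $n \geq 2$ their difference is at least $|\phi'(\nu)|D/(64\,d)$, which is positive unless $\Omega=\B$.
\end{proof}

By scale invariance it suffices to prove Theorem~\ref{th:main} when $V(\Omega)=V(\B)$.

\subsection*{The heat trace}
Take $\phi(\mu)=e^{-\tau\mu}$ with $\tau=V(\B)^{2/d}t$. The ball contains a cube of side $2/\sqrt{d}$, and so $\tau \geq 4C_0(\log d)/d$. When $C_0$ is large we have $\tau\nu \geq 4$. This gives (i), since $e^{-\tau/y}$ is convex for $y \leq \tau/2$.

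Recall that $\nu_j/d \geq 1/2$ for $j \geq 2$. By Lemma~\ref{le:size}, there is an absolute constant $C'$ such that
\[
\eta := \sup_{j \geq 2} \, d \, \nu_j \sigma_j^4 \, e^{-\tau\nu_j/6} \leq \sup_{j \geq 2} \, d^{\,(C'-2C_0/3)\nu_j/d} .
\]
Thus $\eta$ can be made as small as we please, for all $d$ at once, by taking $C_0$ large. Using $1 \leq \sigma_j^2/j^2$ and $\sum_{j \geq 2} j^{-2}<1$, we get
\[
\sum_{j \geq 2} e^{-\tau\nu_j} \leq e^{-\tau\nu/2} \sum_{j \geq 2} j^{-2}\sigma_j^2 e^{-\tau\nu_j/2} \leq \eta \, e^{-\tau\nu/2} .
\]
For $j \geq d+2$ we have $\nu_j \geq \nu+\nu_j/6$ by \eqref{eq:gap}, and $1+\tau\nu_j \leq 2\tau\nu_j$. Hence
\[
d \, \mathcal{E} \leq 2\tau e^{-\tau\nu} \sum_{j \geq d+2} j^{-2} \, d \, \nu_j\sigma_j^4 \, e^{-\tau\nu_j/6} \leq 2\eta \, |\phi'(\nu)| .
\]
So (ii) and (iii) hold once $\eta \leq 1/60000$.

\subsection*{The zeta function}
Take $\phi(\mu)=\mu^{-s}$ with $s \geq 1$. Then (i) is clear, and
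\[
\frac{\mathcal{E}}{|\phi'(\nu)|} \leq 2\nu \sum_{j \geq d+2} \sigma_j^2 \, (\nu/\nu_j)^s .
\]
By the second estimate in Lemma~\ref{le:size} and Weyl's law, this series converges for large $s$. It tends to $0$ as $s \to \infty$, by dominated convergence. Hence (iii) holds for large $s$. So does (ii), because $\sum_{j \geq 2}(\nu/\nu_j)^s \to d$. \qed

\section{\bf Multiple reflections}

The results on convex domains rest on the following identity. Write $N$ for the outward unit normal and $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For $x \in \Rd$ and $y \in \partial\Omega$, define
\[
K_t(x,y) = -2N(y) \cdot \nabla p_t(y-x) = \frac{(y-x)\cdot N(y)}{t} \, p_t(y-x) .
\]
When $\Omega$ is convex, this kernel is nonnegative for $x \in \partial\Omega$.

\begin{proposition} \label{pr:reflect}
Let $\Omega$ be a bounded convex domain with smooth boundary. Then
\[
Z(\Omega,t) = W(\Omega,t) + \sum_{n=2}^\infty R_n(t) ,
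\]
where, with $y_0=y_n$,
\[
R_n(t) = \int_{\tau_1+\dots+\tau_n=t} \tau_1 \int_{(\partial\Omega)^n} \prod_{i=1}^n K_{\tau_i}(y_{i-1},y_i) \, dS(y_1) \cdots dS(y_n) \, d\tau_2 \cdots d\tau_n
\]
and all $\tau_i>0$. For a constant $C$ depending on $\Omega$,
\[
0 \leq R_n(t) \leq C^n t^{(n+1-d)/2}/\Gamma(n/2) .
\]
\end{proposition}
\begin{proof}
In this proof constants may depend on $\Omega$. For $x,y \in \partial\Omega$, smoothness and convexity give $0 \leq (y-x)\cdot N(y) \leq C|y-x|^2$. Hence
\begin{equation} \label{eq:Kbounds}
\begin{aligned}
0 \leq K_s(x,y) & \leq C p_{2s}(y-x) && \text{for } x \in \partial\Omega , \\
|K_s(x,y)| & \leq C s^{-1/2} p_{2s}(y-x) && \text{for } x \in \Rd .
\end{aligned}
\end{equation}
Also $\int_{\partial\Omega} p_{2s}(y-x) \, dS(y) \leq Cs^{-1/2}$ for all $x$ and $s$.

\emph{Step 1: one formula for two heat kernels.} Fix $x \notin \partial\Omega$ and consider the Volterra equation
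\begin{equation} \label{eq:volterra}
\psi_t(x,y) = K_t(x,y) + \int_0^t \int_{\partial\Omega} \psi_s(x,y') K_{t-s}(y',y) \, dS(y') \, ds .
\end{equation}
The first term on the right is continuous in $(t,y)$ and vanishes at $t=0$. The integral operator has a time singularity of order $s^{-1/2}$. Hence iteration converges uniformly on bounded time intervals to a continuous solution $\psi$. Put
\[
H_t(x,z) = p_t(z-x) + \int_0^t \int_{\partial\Omega} \psi_s(x,y) \, p_{t-s}(z-y) \, dS(y) \, ds .
\]
The last term is a single layer heat potential. It is continuous in $z$ across the boundary, solves the heat equation off the boundary, and has zero initial data. By the jump relation \cite[Chapter 5]{F64}, the normal derivative of $H$ in $z$, taken from inside $\Omega$, equals
\[
-\frac12 K_t(x,z) + \frac12 \psi_t(x,z) - \frac12 \int_0^t \int_{\partial\Omega} \psi_s(x,y)K_{t-s}(y,z) \, dS(y) \, ds .
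\]
This expression vanishes by \eqref{eq:volterra}.

If $x \in \Omega$, then $H$ is therefore the Neumann heat kernel, for $z \in \Omega$. If $x \notin \overline{\Omega}$, then $H$ has zero initial data and zero Neumann data in $\Omega$. So it vanishes in $\Omega$, and by continuity it vanishes on $\partial\Omega$. Thus for $z$ outside $\Omega$ it is the Dirichlet heat kernel of the exterior, which means that
\[
H_t(x,x) = p_t(0) \, \mathbb{P}\big( x+\beta[0,t] \text{ does not meet } \overline{\Omega} \big) .
\]
Integrating over the interior and exterior, and using that $-\beta$ has the same law as $\beta$, we obtain
\begin{equation} \label{eq:difference}
Z(\Omega,t)-W(\Omega,t) = \int_\Rd \big( H_t(x,x)-p_t(0) \big) \, dx .
\end{equation}

\emph{Step 2: closing the loops.} Insert the iterated series for $\psi$ into \eqref{eq:difference}. The $n$th term is the integral of
\[
K_{s_1}(x,y_1) \, K_{\tau_2}(y_1,y_2) \cdots K_{\tau_n}(y_{n-1},y_n) \, p_{s_0}(x-y_n)
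\]
over $x \in \Rd$, over $y_i \in \partial\Omega$, and over positive times with sum $t$. The first factor changes sign as $x$ varies. However, differentiating the semigroup identity for $p$ shows that
\[
\int_\Rd K_{s_1}(x,y_1) \, p_{s_0}(x-y_n) \, dx = K_{s_0+s_1}(y_n,y_1) ,
\]
and the right side is nonnegative. Put $\tau_1=s_0+s_1$. The remaining integration over $s_1 \in (0,\tau_1)$ produces the factor $\tau_1$, and so the $n$th term equals $R_n(t)$. The term $n=1$ is zero, since $K_t(y,y)=0$.

\emph{Step 3: convergence.} Let
\[
I_n = \int_{\tau_1+\dots+\tau_n=t} \int_{(\partial\Omega)^n} \prod_{i=1}^n p_{2\tau_i}(y_i-y_{i-1}) .
\]
By \eqref{eq:Kbounds} we have $R_n \leq C^n t I_n$. By \eqref{eq:Kbounds} and $p_{s_0} \leq Cp_{2s_0}$, the absolute value of the integrand in Step 2 has integral at most $C^n t^{1/2} I_n$.

Some $\tau_i$ is at least $t/n$. Bound the corresponding factor in $I_n$ by $Cn^{d/2}t^{-(d-1)/2}\tau_i^{-1/2}$. The other factors form an open chain, which we integrate one point at a time. The result is
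\[
I_n \leq C^n t^{-(d-1)/2} \int_{\tau_1+\dots+\tau_n=t} \prod_{i=1}^n \tau_i^{-1/2} = C^n t^{-(d-1)/2} \, \frac{\pi^{n/2}t^{n/2-1}}{\Gamma(n/2)} .
\]
This proves the bound on $R_n$. It also justifies the interchanges of summation and integration in Step 2.
\end{proof}

\section{\bf Convex domains --- proof of Theorem~\ref{th:convex} and Corollary~\ref{co:convex}}
\label{sec:convexproof}

\subsection*{The inequality $Z \geq W$}
For smooth convex domains this follows from Proposition~\ref{pr:reflect}. In general, take smooth convex domains $\Omega_m \supset \Omega$ that converge to $\Omega$ in the Hausdorff distance. Then
\[
Z(\Omega_m,t) \geq W(\Omega_m,t) \geq W(\Omega,t) .
\]
The domains are uniformly Lipschitz, and so $\mu_j(\Omega_m) \to \mu_j(\Omega)$ for each $j$ (see \cite[Section 2.3]{H06}). Maps that are linear on rays make them uniformly bi-Lipschitz equivalent to $\B$, so that $\mu_j(\Omega_m) \geq c\nu_j$ with $c>0$ independent of $m$ and $j$. Hence $Z(\Omega_m,t) \to Z(\Omega,t)$ by dominated convergence.

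\subsection*{The volume of the sausage}
\begin{lemma} \label{le:sweep}
If $\Omega$ is a bounded convex domain and $\gamma : [0,t] \to \Rd$ is continuous with $\gamma(0)=0$, then
\[
V\big( \overline{\Omega}+\gamma[0,t] \big) \geq V(\Omega) + \int_{\partial\Omega} \max_{0 \leq s \leq t} \gamma(s)\cdot N(y) \, dS(y) .
\]
\end{lemma}
\begin{proof}
We may assume $\gamma$ is piecewise linear, because the left side is upper semicontinuous and the right side is continuous under uniform convergence of paths. Let $F$ be the set of pairs $(s,y) \in (0,t] \times \partial\Omega$ such that $N(y)$ exists and
\[
\gamma(s)\cdot N(y) > \gamma(s')\cdot N(y) \qquad \text{for all } s'<s .
\]
By convexity, $(y'-y)\cdot N(y) \leq 0$ for all $y' \in \overline{\Omega}$. Hence for $(s,y) \in F$, the point $\gamma(s)+y$ does not lie in $\gamma(s')+\overline{\Omega}$ for any $s'<s$.

It follows that the map $(s,y) \mapsto \gamma(s)+y$ is injective on $F$, and that its image misses $\overline{\Omega}$. Its Jacobian is $|\gamma'(s)\cdot N(y)|$. For fixed $y$, the integral of this Jacobian over $\{s : (s,y) \in F\}$ equals $\max_s \gamma(s)\cdot N(y)$. The area formula finishes the proof.
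\end{proof}

For a unit vector $N$, the reflection principle gives $\mathbb{P}(\max_s \beta(s)\cdot N>r)=e^{-r^2/t}$. So the maximum has mean $\sqrt{\pi t}/2=\sqrt{4\pi t}/4$. Taking expectations in Lemma~\ref{le:sweep} gives the second inequality of Theorem~\ref{th:convex}. \qed

\subsection*{Proof of Corollary~\ref{co:convex}}
(a) We first show $W(\Omega,t) \geq W(\B,t)$. This is the version for bridges of the isoperimetric inequality for the Wiener sausage \cite{PS12}.

We use the extended Riesz inequality of Burchard and Hajaiej \cite{BH06}. It concerns integrals
\[
\int F\big(f_1(x_1),\dots,f_n(x_n)\big) \prod_{i<j}k_{ij}(|x_i-x_j|) \, dx_1 \cdots dx_n ,
\]
where $F$ is supermodular with $F(0)=0$, the $k_{ij}$ are nonnegative and nonincreasing, and the $f_i$ are nonnegative and vanish at infinity. Provided the integrals converge absolutely when all but one $f_i$ is replaced by $0$, symmetric decreasing rearrangement of the $f_i$ does not decrease such an integral.

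Take $F(y)=\prod_i(1-y_i)_+-1$ and $f_i=1_\Omega$. With $x_0=x_n$, we conclude that
\[
\int \Big( 1-\prod_{i=1}^n \big(1-1_\Omega(x_i)\big) \Big) \prod_{i=1}^n p_{t/n}(x_i-x_{i-1}) \, dx_1 \cdots dx_n
\]
does not increase when $\Omega$ is replaced by $\B$. This integral equals $p_t(0)$ times the expected volume of $\bigcup_i \big(\Omega+\beta(it/n)\big)$. As $n \to \infty$ through powers of $2$, the union increases to $\Omega+\beta[0,t]$. For the ball, that set differs from $\overline{\B}+\beta[0,t]$ by a level set of a distance function, which has measure zero. Thus $W(\Omega,t) \geq W(\B,t)$.

Now apply Theorem~\ref{th:convex} to $\Omega$ and Proposition~\ref{pr:reflect} to $\B$. For $t \leq 1$,
\[
Z(\Omega,t) \geq W(\B,t) \geq Z(\B,t)-C_d \, t^{(3-d)/2} .
\]
Since $Z(\B,t) \geq V(\B)(4\pi t)^{-d/2}$, part (a) follows for $t \leq 1$. It is trivial for $t>1$, once $C_d \geq 1$.

(b) Let $T=C_0V(\B)^{2/d}\log d$. Times $t \geq T$ are covered by Theorem~\ref{th:main}. For $t<T$, the heat trace expansion for a smooth domain \cite{MS67} gives
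\[
Z(\B,t) \leq \frac{V(\B)}{(4\pi t)^{d/2}} + \frac14 \, \frac{S(\B)}{(4\pi t)^{(d-1)/2}} + C_d \, t^{1-d/2} .
\]
Subtract this from the inequality in Theorem~\ref{th:convex}:
\[
Z(\Omega,t)-Z(\B,t) \geq \frac{\delta \, S(\B)}{4(4\pi t)^{(d-1)/2}} - C_d \, t^{1-d/2} .
\]
The right side is nonnegative when $t \leq c_d \, \delta^2$. \qed

\appendix

\section{\bf Majorization}
\label{app:major}

Suppose the constant function and $m$ further nonzero functions in $H^1(\Omega)$ are pairwise orthogonal in $L^2(\Omega)$. Let $q_1 \leq \dots \leq q_m$ be the Rayleigh quotients of the latter. The variational principle for eigenvalue sums gives
\[
\mu_2+\dots+\mu_{k+1} \leq q_1+\dots+q_k , \qquad 1 \leq k \leq m .
\]
By the theorem of Hardy, Littlewood and P\'{o}lya \cite[\S3.17]{HLP}, it follows that $\sum_{j=2}^{m+1}\phi(\mu_j) \geq \sum_{j=1}^m\phi(q_j)$ for every convex decreasing $\phi$. Laugesen and Siudeja \cite{LS14} use majorization in the same way.

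\section{\bf Bessel functions and the spectrum of the ball}
\label{app:bessel}

For $a \geq 0$ let $\J_a(x)=\Gamma(a+1)(2/x)^aJ_a(x)$, and let $j_{a,i}$ be its positive zeros. It is classical \cite{Wa44} that
\begin{equation} \label{eq:product}
\J_a(x) = \prod_i \Big( 1-\frac{x^2}{j_{a,i}^2} \Big), \qquad \sum_i \frac{1}{j_{a,i}^2} = \frac{1}{4(a+1)} , \qquad j_{a,1}>a .
\end{equation}
In particular $j_{a,1}^2>4(a+1)$, and at most $k^2$ of the zeros lie in $(0,k]$. Poisson's integral expresses $\J_a(x)$ as an average of $\cos(x\theta)$ over $\theta \in [-1,1]$. Hence $\J_a$ and all its derivatives are bounded by $1$.

For fixed degree $l$, Sturm--Liouville theory shows that the $(i+1)$st Neumann eigenvalue exceeds the $i$th Dirichlet eigenvalue $j_{a,i}^2$. Thus at most $1+k^2$ clusters of degree $l$ have eigenvalue at most $k^2$.

The angular part of the Rayleigh quotient gives $\nu_j \geq l(l+d-2)$, and in particular $\nu \geq d-1$. The trial function $x_1$ gives $\nu \leq d+2$. Beyond the first cluster, the eigenvalues with $l \geq 2$ are at least $2d$. Those with $l=0$ or $l=1$ are at least $j_{d/2,1}^2>2(d+2)$. So $\nu_{d+2}/\nu \geq 2d/(d+2) \geq 6/5$ when $d \geq 3$. In the plane, $\nu \simeq 3.39$ and $\nu_4 \simeq 9.33$. This proves \eqref{eq:gap}.

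\end{document}
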